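\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\renewcommand{\k}{\Bbbk}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\q}{{\mathbf q}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Ch}{\check{C}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\GKdim}{GKdim}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\proof}{\noindent{\it Proof.}\ }
\newcommand{\qed}{\hfill\rule{1.5mm}{1.5mm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
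\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{subtheorem}{Theorem}[subsection]
\newtheorem{subcorollary}[subtheorem]{Corollary}
\newtheorem{subexample}[subtheorem]{Example}

\begin{document}

\title{\bf Square-free and Du Bois degenerations of cyclic modules over
non-commutative algebras.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the non-commutative form of Herzog's conjecture on square-free initial ideals,
whose commutative case is due to Conca and Varbaro. If a left ideal $I$ of an algebra of
solvable type $A$ has a square-free initial ideal, then the modules $\Ext^j_A(A/I,A)$
degenerate, without any cancellation, to those of the corresponding quantum
Stanley-Reisner ring. In particular, the projective dimension is preserved. The absence
of cancellation also holds for a filtered algebra with commutative Gorenstein graded
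ring, provided $\gr(A/I)$ is Du Bois or $F$-pure. As consequences, a Du Bois
characteristic scheme of a cyclic holonomic $\D$-module is Cohen-Macaulay, and a quantum
graded algebra with a straightening law is AS-Cohen-Macaulay exactly when its ordered set
is Cohen-Macaulay.
\end{abstract}

\section*{Introduction.}

{\let\thefootnote\relax\footnotetext{2020 Mathematics Subject Classification.
Primary: 16E65, 16W70, 13P10. Secondary: 13D45, 13F55, 14F10, 16T20.

Keywords and phrases: initial ideals, Stanley-Reisner rings, Du Bois singularities,
holonomic modules, straightening laws, degeneration, Cohen-Macaulay.}}

Let $I$ be a homogeneous ideal of a polynomial ring $S$. Replacing $I$ by an initial
ideal preserves the Hilbert function, but in general it creates new local cohomology and
lowers the depth. Herzog conjectured that depth, regularity and, more precisely, extremal
Betti numbers are preserved when the initial ideal is square-free. Conca and Varbaro [CV]
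proved this by showing that the local cohomology modules then keep their Hilbert
functions. Their theorem also answers a question going back to [DEP]: an algebra with a
straightening law is Cohen-Macaulay if and only if its ordered set is.

A few related works will be relevant to us. A partial answer to the question of [DEP] had
been given in [Mi]. The invariance of local cohomology in flat families with Du Bois or
$F$-pure fibres is studied in [KK] and [MSS], and the property of the special fibre which
is responsible for it is isolated in [DDM]. Hodge theoretic refinements of [CV] appear
in [Ra].\\

Degeneration is also a standard tool for Weyl algebras, enveloping algebras and quantum
groups. There, the general results go in one direction only. For a module $M$ with a good
filtration, $\gr\Ext^j_A(M,A)$ is a subquotient of $\Ext^j_{\gr A}(\gr M,\gr A)$; see
[Bj; chap. 2]. Homological regularity therefore passes from $\gr M$ to $M$. In the same
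spirit, the AS-Cohen-Macaulay property passes from $\gr A$ to $A$ under the hypotheses of
[RZ2]. It also holds for a quantum graded algebra with a straightening law on a wonderful
poset [LR; Theo. 2.2.5], a fact applied to quantum flag varieties in [LR] and [Ko].

Our purpose is to obtain the converse direction, that is, to decide whether Herzog's
conjecture and the answer to the question of [DEP] remain valid without commutativity. We
have not found this problem treated in the literature. We solve it affirmatively, over
any field, and for one-sided ideals as well as two-sided ones.

Let us describe the results. Let $A$ be an algebra of solvable type, for instance a Weyl
algebra, the enveloping algebra of a finite dimensional Lie algebra, or an algebra of
quantum matrices. Let $I$ be a left ideal whose initial ideal is the Stanley-Reisner
ideal of a simplicial complex $\Delta$. Theorem \ref{solvable} states that the above
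subquotient is the whole module, for every $j$. Thus $A/I$ and $\k[\Delta]$ have the same
projective dimension, and $A/I$ is Cohen-Macaulay if and only if $\Delta$ is. When
$\gr A$ is commutative and Gorenstein, Theorem \ref{full} gives the same absence of
cancellation for any left ideal such that $\gr(A/I)$ is Du Bois or $F$-pure. Finally,
Theorem \ref{graded} extends the equality of Hilbert functions of [CV] to graded algebras
which need not be given as quotients of algebras of solvable type. It settles the case of
quantum algebras with a straightening law.

The plan of the proof is that of [KK] and [CV]: one shows that local cohomology classes
of the special fibre lift to all its infinitesimal thickenings in the family. The
commutative arguments for this lifting treat a thickening as a commutative ring. Ours is
merely a module over a non-commutative ring. We give two substitutes, both of which
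produce linear maps of \v{C}ech complexes rather than homomorphisms of modules. The first
lifts cochains with constant coefficients; this recalls the use of the constant sheaf by
Du Bois and Jarraud [DJ]. The second shows that a commutative thickening of high enough
order maps linearly to the non-commutative one.\\

Two comments are in order.

First, the one-sided case has consequences for commutative objects. Holonomic modules are
always Cohen-Macaulay in the sense of $\Ext$. Hence, if the characteristic scheme of a
cyclic holonomic module is Du Bois, then it is Cohen-Macaulay. The closest earlier result
that we know is Saito's theorem that the Hodge filtration of a Hodge module has a
Cohen-Macaulay graded module [Sa; Lemme 5.1.13]. Our statement requires neither a Hodge
structure nor regular singularities; it makes an assumption on the singularities of the
characteristic scheme instead.

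Second, the square-free case allows arbitrary commutation scalars. The special fibre is
then non-commutative itself, and the family is not a quantisation of any commutative
ring.\\

Section \ref{reminder} collects what we need on Stanley-Reisner rings and filtrations.
The \v{C}ech complex is constructed in section \ref{cech}, and the two lifting results
are proved in section \ref{lifting}. Section \ref{degeneration} contains the three main
theorems. They are applied in section \ref{applications} to holonomic modules, simple
algebras and algebras with a straightening law. An appendix recalls how a monomial order
on an algebra of solvable type may be replaced by a filtration.

\paragraph{\em Notation and conventions.}
All algebras are algebras over a field $\k$, and modules are left modules unless
otherwise stated. We put $[m]=\{1,\dots,m\}$. Given elements $y_1,\dots,y_m$ of an
algebra and $a\in\Z^m$, we write $y^a=y_1^{a_1}\cdots y_m^{a_m}$ whenever this makes
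sense, and $\supp a=\{i \mid a_i\neq 0\}$. If $A$ is a connected graded algebra and $M$
is a graded module, then
$H^i_\m(M)=\varinjlim_r\Ext^i_A(A/A_{\ge r},M)$.

\section{Reminder on Stanley-Reisner rings and filtrations.}\label{reminder}

The material of this section is standard. General references are [BH] for commutative
algebra, and [Bj] and [McCR] for filtered rings.

\paragraph{\em Quantum Stanley-Reisner rings.}
Given non-zero scalars $\q=(q_{ij})_{1\le i<j\le m}$, let $S_\q$ be the algebra with
generators $x_1,\dots,x_m$ and relations $x_jx_i=q_{ij}x_ix_j$ for $i<j$. The monomials
$x^a$, $a\in\N^m$, form a basis of $S_\q$. A simplicial complex $\Delta$ on $[m]$ is a
non-empty family of subsets of $[m]$ which is stable under taking subsets. The $x^a$ with
$\supp a\notin\Delta$ span a two-sided ideal $J_\Delta$, and we put
$\k_\q[\Delta]=S_\q/J_\Delta$. When all the $q_{ij}$ equal $1$, we write $S$ and
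$\k[\Delta]$. The complex $\Delta$ is called Cohen-Macaulay (over $\k$) if $\k[\Delta]$
is so.

\paragraph{\em Cohomologically full algebras.}
We use the following variant of the main notion of [DDM].

\begin{definition} -- \label{def-full}
A finitely generated commutative algebra $B$ is cohomologically full if, for every
presentation $B=S/J$ as a quotient of a polynomial ring, every maximal ideal
$\p\supseteq J$ and all $i\ge0$, $r\ge1$, the map $H^i_\p(S/J^r)\to H^i_\p(B)$ is
surjective.
\end{definition}

\begin{theorem} -- \label{known}
A finitely generated commutative algebra $B$ is cohomologically full in each of the
following cases:\\
(i) $\k=\C$ and $\Spec B$ has Du Bois singularities {\rm [MSS; Lemma 3.3]};\\
(ii) $\k$ is perfect of positive characteristic and $B$ is $F$-pure {\rm [SW], [DDM]}.
\end{theorem}

\paragraph{\em Rees rings.}
Let $A=\bigcup_{e\in\N}F_eA$ be a filtered algebra such that $\gr A$ is noetherian. Let
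$I$ be a left ideal and give $M=A/I$ the quotient filtration. Put
\[
R=\bigoplus_{e}(F_eA)t^e\subseteq A[t],\qquad N=\bigoplus_e(F_eM)t^e .
\]
Then $R$ is a graded noetherian algebra, $N$ is a cyclic graded $R$-module, and the
central element $t$ acts injectively on both. The pair $(R,N)$ reduces to
$(\gr A,\gr M)$ modulo $t$, and to $(A,M)$ modulo $t-1$.

Let $L$ be a resolution of $N$ by finitely generated graded free modules, and let
$Q=\Hom_R(L,R)$, a complex of right modules. The reductions of $L$ modulo $t$ and modulo
$t-1$ are again resolutions, so that
\[
H^j(Q/Qt)=\Ext^j_{\gr A}(\gr M,\gr A),\qquad H^j(Q/Q(t-1))=\Ext^j_A(M,A).
\]
We say that $M$ {\em degenerates without cancellation} if, for every $j$, the right
module $\Ext^j_A(M,A)$ has a good filtration such that
\[
\gr\Ext^j_A(M,A)\cong\Ext^j_{\gr A}(\gr M,\gr A).
\]

\begin{lemma} -- \label{rees}
If $M$ does not degenerate without cancellation, then, for some $j$, there is a
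homogeneous class $\zeta\in H^j(Q)$ which is killed by a power of $t$ and whose image
$\bar\zeta\in H^j(Q/Qt)$ is non-zero.
\end{lemma}

\proof Put $H^j=H^j(Q)$. Since $t-1$ acts injectively on any graded module, we have
$H^j/H^j(t-1)=\Ext^j_A(M,A)$. Suppose that $t$ acts injectively on every $H^j$. Then
$H^j$ is the Rees module of a good filtration of $\Ext^j_A(M,A)$, and
$H^j/H^jt=H^j(Q/Qt)$. This contradicts the hypothesis.

Hence the $t$-power torsion submodule $Z$ of some $H^j$ is non-zero. It is graded and
finitely generated, so a power of $t$ kills it. If $Z\subseteq H^jt$, then $Z=Zt$ and
$Z=0$. Thus some homogeneous $\zeta\in Z$ lies outside $H^jt$. We conclude by noting that
$H^j/H^jt$ embeds in $H^j(Q/Qt)$.\qed

\paragraph{\em Weight filtrations.}
Let $A$ be generated by $y_1,\dots,y_m$, and give $y_i$ a positive integer weight $w_i$.
Let $F_eA$ be the span of the words in the $y_i$ of weight at most $e$. We call this
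filtration {\em skew}, with parameters $\q$, if
\[
y_jy_i-q_{ij}y_iy_j\in F_{w_i+w_j-1}A\qquad(i<j).
\]
In that case, sending $x_i$ to the class of $y_i$ in degree $w_i$ defines a surjection
$S_\q\to\gr A$. If $M=A/I$, the equality $\gr M=\k_\q[\Delta]$ will mean that the induced
surjection $S_\q\to\gr M$ has kernel $J_\Delta$.

\section{A \v{C}ech complex for nilpotent thickenings.}\label{cech}

We work under the following hypothesis.\\

\noindent
{\bf (H)} $R$ is a noetherian algebra and $t\in R$ is central and regular. We are given
$X_1,\dots,X_m\in R$ whose images $x_i$ generate the algebra $\bar R=R/tR$ and satisfy
$x_jx_i=q_{ij}x_ix_j$ for $i<j$.\\

The Rees ring of a skew filtration satisfies (H), with $X_i=y_it^{w_i}$. For an
$R$-module $N$, we write $N^{[n]}=N/t^nN$ and $\bar N=N^{[1]}$. Localising Rees rings
modulo $t^n$ is the method of [AVV], and non-commutative \v{C}ech complexes are used in
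[VW]. We prove the few facts that we need.

\begin{lemma} -- \label{ore}
Let $\sigma\subseteq[m]$ and $n\ge1$. The multiplicative monoid $U_\sigma$ generated by
the $X_i$, $i\in\sigma$, is a left and right denominator set in $R^{[n]}$.
\end{lemma}

\proof Let $X=X_i$ and $a\in R$. Since $x_i$ is normal in $\bar R$, we have
$Xa\in RX+tR$. By induction, $X^ra\in RX+t^rR$ for all $r\ge 1$. Hence
$X^na\in R^{[n]}X$, which is the left Ore condition for $X$.

If this condition holds for $u_1$ and $u_2$, it holds for $u_1u_2$. Indeed, $va=bu_2$ and
$v'b=cu_1$ with $v,v'\in U_\sigma$ give $v'va=cu_1u_2$. So $U_\sigma$ is a left Ore set,
and a right Ore set by symmetry. In a noetherian ring, Ore sets are denominator sets
[GW; Prop. 10.7].\qed\\

The localisation $R^{[n]}_\sigma$ at $U_\sigma$, which may be the zero ring, is flat on
both sides over $R^{[n]}$. If $W$ is an $R$-module killed by $t^n$, we put
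$W_\sigma=R^{[n]}_\sigma\otimes_{R^{[n]}}W$; this does not depend on the choice of $n$.
The \v{C}ech complex of $W$ is defined by
\[
\Ch^p(W)=\bigoplus_{|\sigma|=p}W_\sigma\qquad(0\le p\le m),
\]
the differential being the usual signed sum of the maps
$W_\sigma\to W_{\sigma\cup\{i\}}$. The functor $\Ch$ is exact.

\begin{remark} -- \label{hochster} \rm
Suppose that the kernel of $S_\q\to\bar R$ is contained in $J_\Delta$, and let
$W=\k_\q[\Delta]$. The space $W_\sigma$ has a basis formed by the $x^a$, $a\in\Z^m$, such
that
\[
\{i\mid a_i<0\}\subseteq\sigma\qquad\mbox{and}\qquad\sigma\cup\supp a\in\Delta .
\]
The localisation maps send $x^a$ to $x^a$ or to $0$. Hence $\Ch(W)=\bigoplus_a\Ch_a$ is a
$\Z^m$-graded complex of vector spaces, and it is independent of $\q$. In particular, its
cohomology has the same Hilbert function as the local cohomology of $\k[\Delta]$. As in
the proof of Hochster's formula [BH; \S 5.3], two cases occur.\\
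(i) If $a_i>0$ for some $i$, then $\sigma\mapsto\sigma\cup\{i\}$ matches the basis
elements of $\Ch_a$ in pairs, and $\Ch_a$ is exact, being the cone of an isomorphism.\\
(ii) If $a\le0$, then the basis of $\Ch_a$ is indexed by the faces $\sigma\in\Delta$
which contain $\supp a$.
\end{remark}

The next lemma will be used only for Theorem \ref{graded}.

\begin{lemma} -- \label{comparison}
Suppose that $R$ is $\N$-graded, with $t$ of degree $0$ and each $X_i$ homogeneous of
positive degree. Let $W$ be a graded module, killed by a power of $t$, such that the
cohomology of $\Ch(W)$ vanishes in positive degrees. For $d\in\Z$ and $r>\max\{0,-d\}$,
there are isomorphisms
\[
\Ext^i_R(R/R_{\ge r},W)_d\cong H^i(\Ch(W))_d ,
\]
natural in $W$ and compatible with the passage from $r$ to $r+1$.
\end{lemma}

\proof Let $V=R/R_{\ge r}$, let $L$ be a resolution of $V$ by finitely generated graded
free modules, and suppose that $t^nW=0$. Let $\sigma\neq\emptyset$. The modules
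$\Tor^R_p(R^{[n]},V)$ are subquotients of $V$, so every $X_i$ acts nilpotently on them.
By flatness, $R^{[n]}_\sigma\otimes_RL$ is an exact complex of free
$R^{[n]}_\sigma$-modules. It is bounded on the right, hence contractible. It follows that
$\RHom_R(V,W_\sigma)=0$. Therefore the projection $\Ch(W)\to W$ induces an isomorphism
$\RHom_R(V,\Ch(W))\cong\RHom_R(V,W)$. Now consider the triangle
\[
\RHom_R(V,\Ch(W))\longrightarrow\Ch(W)\longrightarrow\RHom_R(R_{\ge r},\Ch(W)).
\]
The module $R_{\ge r}$ has a free resolution with generators in degrees at least $r$, and
the cohomology of $\Ch(W)$ vanishes in degrees at least $d+r$. So the third term has no
cohomology in degree $d$. All the maps used are natural in $V$ and $W$.\qed

\section{Lifting of cohomology classes.}\label{lifting}

We keep hypothesis (H) and fix a cyclic module $N=R\nu$. We give two conditions under
which the following holds.\\

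\noindent
{\bf (L)} The map $H^i(\Ch(N^{[n]}))\to H^i(\Ch(\bar N))$ is surjective for all $i\ge0$
and $n\ge1$.

\begin{proposition} -- \label{lift-sf}
Suppose that the map $S_\q\to\bar N$, $f\mapsto f\nu$, has kernel $J_\Delta$. Then (L)
holds.
\end{proposition}

\proof If $\sigma\notin\Delta$, then $\bar N_\sigma=0$. The module $N^{[n]}$ has a finite
filtration whose factors are quotients of $\bar N$, so $N^{[n]}_\sigma=0$ as well.

Let $a\in\Z^m$ with $a\le0$. The element $X^a\nu$ makes sense in $N^{[n]}_\sigma$
whenever $\sigma\supseteq\supp a$, and these elements correspond to each other under the
localisation maps. Define a linear map $\Ch_a\to\Ch(N^{[n]})$ by sending the basis
element indexed by $\sigma$ to $X^a\nu\in N^{[n]}_\sigma$. The differential of this
element is the signed sum of the $X^a\nu\in N^{[n]}_{\sigma\cup\{i\}}$ for
$i\notin\sigma$, and the terms with $\sigma\cup\{i\}\notin\Delta$ are zero. Hence our map
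is a morphism of complexes, and it lifts the inclusion $\Ch_a\subseteq\Ch(\bar N)$.

By Remark \ref{hochster}, the summands $\Ch_a$ with $a\le0$ carry all the cohomology of
$\Ch(\bar N)$.\qed\\

Suppose now that $\bar R$ is commutative, with all $q_{ij}$ equal to $1$. Then
$\bar N=S/J$ for an ideal $J$ of the polynomial ring $S$. On $S$-modules, $\Ch$ is the
ordinary \v{C}ech complex, which computes local cohomology at $(x_1,\dots,x_m)$. The
proof below rests on the continuity of multiplication in a nilpotent thickening of a
commutative ring, a phenomenon familiar from star products and from [Ka].

\begin{proposition} -- \label{lift-comm}
In this situation, the natural map $\Ch(S/J^{2n})\to\Ch(\bar N)$ factors, as a morphism
of complexes of vector spaces, through $\Ch(N^{[n]})\to\Ch(\bar N)$. In particular, (L)
holds if $S/J$ is cohomologically full.
\end{proposition}

\proof For $\sigma\subseteq[m]$, define a linear map $s:S_\sigma\to R^{[n]}_\sigma$ by
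$s(x^a)=X^a$. The maps $f\mapsto s(f)\nu$ commute with localisation, so they define a
morphism $\Ch(S)\to\Ch(N^{[n]})$ which lifts the projection $\Ch(S)\to\Ch(\bar N)$. It is
enough to prove that $s(J^{2n}S_\sigma)$ annihilates $N^{[n]}_\sigma$.

Fix $\sigma$, and put $T=R^{[n]}_\sigma$ and $\bar T=T/tT$. The algebra $\bar T$ is
commutative. Let $\fb$ be the inverse image of $J\bar T$ in $T$; it is a two-sided ideal
containing $t$. We have $\fb N^{[n]}_\sigma\subseteq tN^{[n]}_\sigma$, so $\fb^n$
annihilates $N^{[n]}_\sigma$. We will show that $s(J^{2n}S_\sigma)\subseteq\fb^n$.

Let $\Theta$ be the tensor product of $m$ copies of $T$ over $\k[t]/(t^n)$. For $b\in T$,
write $b_{(l)}\in\Theta$ for $b$ placed in the $l$-th factor. Let $\mu:\Theta\to T$ be
the linear map $b_1\otimes\dots\otimes b_m\mapsto b_1\cdots b_m$. Its reduction
$\pi:\Theta\to\bar T$ is a morphism of algebras. Put $\fj=\pi^{-1}(J\bar T)$.

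The elements $(X_i)_{(i)}$ commute with each other, and are invertible for $i\in\sigma$.
They define a morphism of algebras $\iota:S_\sigma\to\Theta$ such that $s=\mu\iota$ and
$\iota(J)\subseteq\fj$. Thus $s(J^{2n}S_\sigma)\subseteq\mu(\fj^{2n})$, and it remains to
prove that
\begin{equation}\label{step}
\mu(\fj^{r+2})\subseteq\fb\,\mu(\fj^r)\qquad(r\ge0).
\end{equation}

As a right ideal, $\fj$ is generated by the $b_{(1)}$, $b\in\fb$, together with the
differences $(X_i)_{(l)}-(X_i)_{(1)}$. Indeed, the right ideal that they generate
contains $t\Theta$. Modulo $t\Theta$, the differences generate the kernel of the
multiplication map from the commutative algebra $\bar T^{\otimes m}$ to $\bar T$. So
$\fj^{r+2}$ is spanned by the products of one of these generators by an element
$u\in\fj^{r+1}$.

For the first kind of generator, $\mu(b_{(1)}u)=b\mu(u)\in\fb\,\mu(\fj^r)$. For the
second, evaluating on pure tensors gives
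\[
\mu\bigl(((X_i)_{(l)}-(X_i)_{(1)})u\bigr)=-\mu(\partial u),
\qquad\mbox{where}\qquad
\partial=\sum_{l'<l}\bigl[(X_i)_{(l')},-\bigr].
\]
Since $\Theta/t\Theta$ is commutative, the derivation $\partial$ takes its values in
$t\Theta$. The Leibniz rule then gives $\partial(\fj^{r+1})\subseteq t\fj^r$. Hence
$\mu(\partial u)\in t\mu(\fj^r)\subseteq\fb\,\mu(\fj^r)$. This proves (\ref{step}).\qed

\section{Degeneration of cyclic modules.}\label{degeneration}

To pass from (L) to the $\Ext$ modules, we use a form of local duality. Let $L$ be a
complex of finitely generated free $R$-modules, let $Q=\Hom_R(L,R)$, and let $E$ be a
right $R$-module. The formula $\langle e\otimes p,\varphi\rangle=e\varphi(p)$ induces a
pairing
\[
H_j(E\otimes_RL)\times H^j(Q)\longrightarrow E .
\]
If $Et=0$, we may replace $Q$ by $Q/Qt$ in this pairing.

\begin{proposition} -- \label{duality}
Assume (H). Suppose that $\Ch(\bar R)$ has cohomology in a single degree $h$, and let $E$
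be the right $R$-module $H^h(\Ch(\bar R))$. Let $N$ be a finitely generated module on
which $t$ acts injectively, and let $L$ be a resolution of $N$ by finitely generated free
modules.\\
(i) We have $H_j(E\otimes_RL)\cong H^{h-j}(\Ch(\bar N))$.\\
(ii) Suppose that (L) holds. If $\zeta\in H^j(Q)$ is killed by a power of $t$, then
$\langle\eta,\bar\zeta\rangle=0$ for all $\eta\in H_j(E\otimes_RL)$.
\end{proposition}

\proof Consider the exact sequences of bimodules
\[
0\longrightarrow\bar R\stackrel{t^{n-1}}{\longrightarrow}R^{[n]}
\longrightarrow R^{[n-1]}\longrightarrow0 .
\]
By induction on $n$, they show that $\Ch(R^{[n]})$ has cohomology only in degree $h$.
Call this cohomology $E_n$. They also show that the map $\tau:E\to E_n$ induced by
$t^{n-1}$ is injective. If $\rho:E_n\to E$ is induced by the projection, then $\tau\rho$
is multiplication by $t^{n-1}$.

The complex $L/t^nL$ is a free resolution of $N^{[n]}$ over $R^{[n]}$, and each
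$R^{[n]}_\sigma$ is flat. Therefore the total complex of $\Ch(R^{[n]})\otimes_RL$ is
quasi-isomorphic both to $\Ch(N^{[n]})$ and to $(E_n\otimes_RL)[-h]$. We obtain
isomorphisms
\[
H_j(E_n\otimes_RL)\cong H^{h-j}(\Ch(N^{[n]})),
\]
compatible with reduction modulo $t$. The case $n=1$ is (i).

For (ii), choose $n$ such that $\zeta t^{n-1}=0$. By (L), the class $\eta$ lifts to some
$\eta_n\in H_j(E_n\otimes_RL)$. Then
\[
\tau\langle\eta,\bar\zeta\rangle=\tau\rho\langle\eta_n,\zeta\rangle
=\langle\eta_n,\zeta t^{n-1}\rangle=0 ,
\]
and $\tau$ is injective.\qed\\

Algebras of solvable type and their initial ideals are recalled in the appendix. A
non-zero finitely generated module $M$ over such an algebra $A$ is called Cohen-Macaulay
if $\Ext^j_A(M,A)\neq0$ for exactly one value of $j$.

\begin{theorem} -- \label{solvable}
Let $A$ be an algebra of solvable type over any field. Let $I$ be a proper left ideal
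with square-free initial ideal $\ini(I)=J_\Delta$, and put $M=A/I$. There is a weight
filtration with $\gr A=S_\q$ and $\gr M=\k_\q[\Delta]$, and $M$ degenerates without
cancellation for any such filtration. Consequently:\\
(i) for all $j$, the modules $\Ext^j_A(M,A)$ and $\Ext^j_S(\k[\Delta],S)$ vanish
simultaneously, and otherwise have the same Gelfand-Kirillov dimension;\\
(ii) $\pd_AM=\pd_S\k[\Delta]$;\\
(iii) $M$ is Cohen-Macaulay if and only if $\Delta$ is Cohen-Macaulay over $\k$.
\end{theorem}

\proof The filtration is constructed in the appendix. Let $R$, $N$, $L$ and $Q$ be as in
section \ref{reminder}. Then (H) holds with $\bar R=S_\q$, and (L) holds by Proposition
\ref{lift-sf}.

Apply Remark \ref{hochster} to the full simplex. The complex $\Ch(S_\q)$ has cohomology
only in degree $m$, and $E=H^m(\Ch(S_\q))$ has a basis formed by the $x^a$ with all
$a_i<0$. Let $\varepsilon:E\to\k$ be the coefficient of $x_1^{-1}\cdots x_m^{-1}$. The
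bilinear form $(e,f)\mapsto\varepsilon(ef)$ puts the finite dimensional graded components
of $E$ and of $S_\q$ in perfect duality. Hence $\varepsilon\langle-,-\rangle$ identifies
$E\otimes_RL$ with the graded dual of $Q/Qt$, up to a shift by $w_1+\dots+w_m$. The same
then holds for their homology.

In particular, every non-zero homogeneous element of $H^j(Q/Qt)$ pairs non-trivially with
some $\eta\in H_j(E\otimes_RL)$. By Proposition \ref{duality}(ii), no class $\zeta$ as in
Lemma \ref{rees} can exist. So $M$ degenerates without cancellation.

By the same duality and Proposition \ref{duality}(i), the Hilbert series of
$\Ext^j_{S_\q}(\k_\q[\Delta],S_\q)$ is determined by that of
$H^{m-j}(\Ch(\k_\q[\Delta]))$. It is therefore independent of $\q$, by Remark
\ref{hochster}. The Gelfand-Kirillov dimension of a finitely generated $A$-module may be
read off from a good filtration [KLen; Prop. 6.6]. This gives (i), and (iii) follows.

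Finally, $A$ has finite global dimension because $S_\q$ does [McCR; 7.6.18]. Thus
$\pd_AM$ is the largest $j$ such that $\Ext^j_A(M,A)\neq0$, whence (ii).\qed

\begin{theorem} -- \label{full}
Let $\k$ be algebraically closed. Let $A$ be an $\N$-filtered algebra such that $\gr A$
is commutative, finitely generated and Gorenstein. Let $I$ be a left ideal such that
$\gr(A/I)$ is cohomologically full, for instance Du Bois with $\k=\C$, or $F$-pure. Then
$A/I$ degenerates without cancellation.
\end{theorem}

\proof Let $R$, $N$, $L$ and $Q$ be as in section \ref{reminder}. If the conclusion
fails, take $\zeta$ as in Lemma \ref{rees}. Let $\p$ be a maximal ideal of
$\bar R=\gr A$ containing the annihilator of $\bar\zeta$.

Since $\k$ is algebraically closed, we may choose generators $x_1,\dots,x_m$ of the
algebra $\bar R$ which generate the ideal $\p$. Lift them to $X_1,\dots,X_m\in R$. These
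elements need not be homogeneous. Then (H) holds, and (L) holds by Proposition
\ref{lift-comm}.

As $\bar R$ is Gorenstein, $\Ch(\bar R)$ has cohomology in a single degree, and this
cohomology $E$ is the injective hull of $\bar R/\p$ [BH; \S 3.5]. It follows that
\[
H_j(E\otimes_RL)=H_j\bigl(\Hom_{\bar R}(Q/Qt,E)\bigr)
=\Hom_{\bar R}\bigl(H^j(Q/Qt),E\bigr),
\]
the pairing being evaluation. By the choice of $\p$, there is a non-zero map
$\bar R\bar\zeta\to\bar R/\p\subseteq E$. It extends to $H^j(Q/Qt)$ since $E$ is
injective. This contradicts Proposition \ref{duality}(ii).\qed

\begin{remark} -- \rm
It is essential that the filtration come from a single generator. Let $A=\k[x]$ be
filtered by degree, and filter the free module $M=A$ by giving degree $0$ to both $1$ and
$x$. Then $\gr M=\k\oplus\k[x]$. This is a direct sum of Stanley-Reisner rings, but its
projective dimension is $1$.
\end{remark}

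In the graded case, no regularity of the ambient algebra is needed.

\begin{theorem} -- \label{graded}
Let $A$ be a connected graded algebra, generated by homogeneous elements
$y_1,\dots,y_m$ of positive degree, and endowed with a skew weight filtration on these
generators. Let $I$ be a graded left ideal such that $\gr(A/I)=\k_\q[\Delta]$. Grade
$\k[\Delta]$ by $\deg x_i=\deg y_i$. Then
\[
\dim_\k H^i_\m(A/I)_d=\dim_\k H^i_\m(\k[\Delta])_d\qquad(i\in\N,\ d\in\Z).
\]
In particular, $A/I$ and $\k[\Delta]$ have the same depth and the same
Castelnuovo-Mumford regularity.
\end{theorem}

\proof Put $M=A/I$. The Rees ring $R$ and the Rees module $N$ carry two gradings. One is
the weight. The other, which we call the degree, comes from $A$ and gives $t$ degree $0$.
The notation $R_{\ge r}$ refers to the degree.

Fix $d$, and let $r>\max\{0,-d\}$. Choose a resolution $L$ of $R/R_{\ge r}$ by finitely
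generated bigraded free modules, and put $K_r=\Hom_R(L,N)_d$. Each homogeneous component
$N_e$ is the Rees module of the finite dimensional space $M_e$. Hence $K_r$ is a complex
of finitely generated free $\k[t]$-modules, graded by weight.

The element $t-1$ acts injectively on $R/R_{\ge r}$, with quotient $A/A_{\ge r}$.
Therefore
\begin{equation}\label{generic}
H^i(K_r/(t-1)K_r)=\Ext^i_A(A/A_{\ge r},M)_d .
\end{equation}
On the other hand, $N^{[n]}$ is an iterated extension of copies of
$\bar N=\k_\q[\Delta]$, with no shift of degree. By Remark \ref{hochster}, its \v{C}ech
cohomology vanishes in positive degrees. Lemma \ref{comparison} gives
\begin{equation}\label{special}
H^i(K_r/t^nK_r)=\Ext^i_R(R/R_{\ge r},N^{[n]})_d\cong H^i(\Ch(N^{[n]}))_d .
\end{equation}
By Proposition \ref{lift-sf}, the maps $H^i(K_r/t^nK_r)\to H^i(K_r/tK_r)$ are thus
surjective.

Let $\zeta\in H^{i+1}(K_r)$ with $t\zeta=0$. It is the image of a class of
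$H^i(K_r/tK_r)$ under the connecting map. That class lifts to $H^i(K_r/t^nK_r)$, so
$\zeta\in t^{n-1}H^{i+1}(K_r)$ for every $n$. As $H^{i+1}(K_r)$ is finitely generated and
graded, $\zeta=0$. Hence all the $H^i(K_r)$ are free $\k[t]$-modules, and their formation
commutes with specialisation of $t$. Comparing (\ref{generic}) with (\ref{special}) for
$n=1$, we get
\[
\dim_\k\Ext^i_A(A/A_{\ge r},M)_d=\dim_\k H^i(\Ch(\bar N))_d
=\dim_\k H^i_\m(\k[\Delta])_d .
\]

It remains to pass to the limit. By Lemma \ref{comparison}, the transition map
$H^i(K_r)\to H^i(K_{r+1})$ is an isomorphism modulo $t$. It is a graded map between free
modules of finite rank, so it is an isomorphism, and it remains one modulo $t-1$. Thus
the direct system defining $H^i_\m(M)_d$ is stationary.\qed

\section{Holonomic modules, simple algebras and straightening laws.}
\label{applications}

We first use the theorems to transfer information from a module to its degeneration. We
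then turn to quantum algebras with a straightening law.

\subsection{Holonomic modules and simple algebras.}

Let $X$ be a smooth irreducible affine complex variety of dimension $n$, and let $\D_X$
be its ring of differential operators, filtered by order. For a left ideal $I$, we call
$\Spec\gr(\D_X/I)\subseteq T^*X$ the characteristic scheme of $I$. Bernstein's inequality
states that the characteristic variety of a non-zero finitely generated $\D_X$-module has
dimension at least $n$. Likewise, a non-zero finitely generated module over the Weyl
algebra $A_n(\k)$, in characteristic zero, has Gelfand-Kirillov dimension at least $n$.
Both statements hold for left and right modules; see [Bj; chap. 1, 3]. A non-zero module
is holonomic when equality holds.

\begin{subcorollary} -- \label{holonomic}
(i) Let $I$ be a proper left ideal of $\D_X$ whose characteristic scheme $Z$ is Du Bois.
Then $Z$ has depth at least $n$ at each closed point. If $\D_X/I$ is holonomic, then $Z$
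is Cohen-Macaulay.\\
(ii) Let $\k$ have characteristic zero, and let $I$ be a proper left ideal of $A_n(\k)$
with $\ini(I)=J_\Delta$ for some monomial order. Then $\k[\Delta]$ has depth at least
$n$. If $A_n(\k)/I$ is holonomic, then $\Delta$ is Cohen-Macaulay.
\end{subcorollary}

\proof (i) Put $G=\gr\D_X$, a regular algebra of dimension $2n$, and $B=\gr(\D_X/I)$. By
Theorem \ref{full}, the module $\Ext^j_G(B,G)$ is the graded module of a finitely
generated right $\D_X$-module. Its dimension is at most $2n-j$, so it vanishes for $j>n$
by Bernstein's inequality. Hence $\pd_GB\le n$, and the Auslander-Buchsbaum formula gives
the bound on the depth. In the holonomic case, $\dim Z=n$.

(ii) The same argument applies, using Theorem \ref{solvable}(i).\qed

\begin{subexample} -- \rm
Write $x_i$, $\partial_i$ for the generators of $A=A_n(\C)$, and $x_i$, $\xi_i$ for the
corresponding commuting variables.\\
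1. Let $n=3$ and
\[
J=(x_1\xi_1,\ x_2\xi_2,\ x_3\xi_3,\ x_1x_2x_3,\ \xi_1\xi_2\xi_3).
\]
This radical ideal defines a union of six Lagrangian coordinate subspaces, so it is
stable under the Poisson bracket. Its complex is the boundary of an octahedron with two
opposite triangles removed, that is, an annulus. The quotient ring satisfies Serre's
condition $(S_2)$, but it is not Cohen-Macaulay. By Corollary \ref{holonomic}(ii), $J$ is
not an initial ideal of any left ideal of $A$.\\
2. Let $\Gamma$ be any simplicial complex on $[n]$. The elements $x^a\partial^b$ with
$a_ib_i=0$ for all $i$ form a basis of $A/\sum_iAx_i\partial_i$. In this module, for
$c\ge1$,
\[
x_i\cdot\partial_i^{c}=-(c-1)\partial_i^{c-1},\qquad
\partial_i\cdot x_i^{c}=c\,x_i^{c-1}.
\]
So the basis elements with $\supp b\notin\Gamma$ span a submodule. The quotient is
holonomic, and the initial ideal of its defining left ideal is generated by the
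$x_i\xi_i$ and the $\prod_{i\in F}\xi_i$, $F\notin\Gamma$. We recover the known fact that
this ideal is Cohen-Macaulay for every $\Gamma$; for edge ideals, see [Vi].
\end{subexample}

\begin{subcorollary} -- \label{simple}
Let $A$ and $I$ be as in Theorem \ref{solvable}, or as in Theorem \ref{full} with
$F_0A=\k$. Suppose that $I$ is a two-sided ideal and that $A/I$ is simple. Then
$\k[\Delta]$, respectively $\gr(A/I)$, is Cohen-Macaulay.
\end{subcorollary}

\proof Let $(G,B)$ denote $(S,\k[\Delta])$ in the first case and $(\gr A,\gr(A/I))$ in
the second. Suppose that $\Ext^j_G(B,G)\neq0$. Then $Y=\Ext^j_A(A/I,A)$ is a non-zero
$(A/I,A)$-bimodule, finitely generated on the right. It is faithful on the left, because
$A/I$ is simple.

For a bimodule which is finitely generated on the right and faithful on the left, the
Gelfand-Kirillov dimension of the left ring is at most that of the right module
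[KLen; Lemma 5.3]. Hence
\[
\dim B=\GKdim(A/I)\le\GKdim Y_A=\dim\Ext^j_G(B,G)\le\dim G-j .
\]
So $\Ext^j_G(B,G)=0$ for $j>\dim G-\dim B$. By local duality over the graded Gorenstein
algebra $G$, the ring $B$ is Cohen-Macaulay.\qed\\

This applies in particular to maximal ideals in the enveloping algebra of a finite
dimensional complex Lie algebra.

\subsection{Quantum algebras with a straightening law.}

Let $A$ be an $\N$-graded algebra generated by a finite ordered set $\Pi$ of homogeneous
elements of positive degree. A standard monomial is a product $\pi_1\cdots\pi_s$ with
$s\ge0$ and $\pi_1\le\dots\le\pi_s$ in $\Pi$. Given $\alpha,\beta\in\Pi$, call {\em lower
term} an element $\lambda$ or $\lambda\mu$, where $\lambda\le\mu$ in $\Pi$ and
$\lambda<\alpha,\beta$. Following [LR; Def. 1.1.1], $A$ is a quantum graded algebra with
a straightening law on $\Pi$ if the following hold:\\
(a) the standard monomials are linearly independent;\\
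(b) if $\alpha$ and $\beta$ are incomparable, then $\alpha\beta$ is a linear combination
of lower terms;\\
(c) for all $\alpha$ and $\beta$, there is $c\in\k^*$ such that
$\alpha\beta-c\beta\alpha$ is a linear combination of lower terms.

Let $\Delta(\Pi)$ be the complex of chains of $\Pi$. Recall that $A$ is
AS-Cohen-Macaulay if its local cohomology, as a left and as a right module, is
concentrated in one and the same cohomological degree.

\begin{subtheorem} -- \label{asl}
Let $A$ be a quantum graded algebra with a straightening law on $\Pi$. On either side,
\[
\dim_\k H^i_\m(A)_d=\dim_\k H^i_\m(\k[\Delta(\Pi)])_d\qquad(i\in\N,\ d\in\Z).
\]
In particular, $A$ is AS-Cohen-Macaulay if and only if $\Delta(\Pi)$ is Cohen-Macaulay
over $\k$.
\end{subtheorem}

\proof We filter $A$ by exponential weights. Weights of this kind are used in
[RZ1; sect. 4] to degenerate a special class of such algebras. Write
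$\Pi=\{y_1,\dots,y_m\}$ in such a way that $y_i<y_j$ implies $i<j$, and put
\[
w_i=3^m\deg y_i-3^{m-i}>0 .
\]
We may assume that the relations (b) and (c) are homogeneous. Consider a lower term which
occurs in a relation for the pair $(y_i,y_j)$. It begins with some $y_l$, where $l<i,j$.
Its weight is therefore at most
\[
3^m(\deg y_i+\deg y_j)-3^{m-l}<w_i+w_j .
\]
By (c), the weight filtration is skew, for suitable parameters $\q$. By (b), $\gr A$ is a
quotient of $\k_\q[\Delta(\Pi)]$.

In each degree, the dimension of $\k_\q[\Delta(\Pi)]$ is the number of standard
monomials. By (a), this number is at most the dimension of $A$, hence of $\gr A$, in that
degree. Thus $\gr A=\k_\q[\Delta(\Pi)]$, and Theorem \ref{graded} applies with $I=0$. The
opposite of a quantum Stanley-Reisner ring is a quantum Stanley-Reisner ring of the same
complex, so the theorem applies to $A^{\rm op}$ as well.\qed

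\section*{Appendix.}

We recall here the definition of algebras of solvable type [KRW], and the construction of
the filtration used in Theorem \ref{solvable}. The latter is the re-filtering technique
of [BGL].

Let $\prec$ be a monomial order on $\N^m$, that is, a well-ordering compatible with
addition. Let $e_1,\dots,e_m$ be the standard basis. An algebra $A$ with generators
$y_1,\dots,y_m$ is of solvable type for $\prec$ if the $y^a$, $a\in\N^m$, form a basis of
$A$ and if, for $i<j$, there is $q_{ij}\in\k^*$ such that $y_jy_i-q_{ij}y_iy_j$ is a
linear combination of elements $y^a$ with $a\prec e_i+e_j$. The leading exponent of a
product is then the sum of the leading exponents of its factors. So, for a left ideal
$I$, the monomials $x^a$, where $a$ runs over the leading exponents of the non-zero
elements of $I$, span a monomial ideal $\ini(I)$ of $S_\q$.

Choose $g_1,\dots,g_s\in I$ whose leading exponents give generators of $\ini(I)$.
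Consider the following finite list of inequalities $a\prec b$:\\
(i) the inequalities $0\prec e_i$;\\
(ii) those which occur in the commutation relations;\\
(iii) those which compare the leading exponent of each $g_l$ with its other exponents.

Since $\prec$ is compatible with addition, no non-empty sum of the differences $b-a$ is
zero. By Gordan's theorem of the alternative, there is a linear form $w$ with integer
coefficients such that $w(a)<w(b)$ for every inequality of the list. Give $y_i$ the
weight $w(e_i)$, which is positive by (i).

By (ii), the weight filtration is skew, so $F_eA$ is spanned by the $y^a$ with
$w(a)\le e$. These elements are linearly independent, hence $\gr A=S_\q$. By (iii),
$\gr(A/I)$ is a quotient of $S_\q/\ini(I)$. So $F_e(A/I)$ is spanned by the $y^a$ with
$w(a)\le e$ and $x^a\notin\ini(I)$. These elements are linearly independent modulo $I$,
by the definition of $\ini(I)$. Therefore $\gr(A/I)=S_\q/\ini(I)$.

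\section*{References.}

\begin{description}\itemsep0pt
\item[{\rm [AVV]}] M.J. Asensio, M. Van den Bergh, F. Van Oystaeyen. A new algebraic
approach to microlocalization of filtered rings. Trans. Amer. Math. Soc. 316 (1989),
537--553.
\item[{\rm [Bj]}] J.-E. Bj\"ork. Rings of differential operators. North-Holland, 1979.
\item[{\rm [BH]}] W. Bruns, J. Herzog. Cohen-Macaulay rings. Revised edition. Cambridge
University Press, 1998.
\item[{\rm [BGL]}] J.L. Bueso, J. G\'omez-Torrecillas, F.J. Lobillo. Re-filtering and
exactness of the Gelfand-Kirillov dimension. Bull. Sci. Math. 125 (2001), 689--715.
\item[{\rm [CV]}] A. Conca, M. Varbaro. Square-free Gr\"obner degenerations. Invent.
Math. 221 (2020), 713--730.
\item[{\rm [DDM]}] H. Dao, A. De Stefani, L. Ma. Cohomologically full rings. Int. Math.
Res. Not. (2021), 13508--13545.
\item[{\rm [DEP]}] C. De Concini, D. Eisenbud, C. Procesi. Hodge algebras. Ast\'erisque
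91, 1982.
\item[{\rm [DJ]}] Ph. Du Bois, P. Jarraud. Une propri\'et\'e de commutation au changement
de base des images directes sup\'erieures du faisceau structural. C. R. Acad. Sci. Paris
S\'er. A 279 (1974), 745--747.
\item[{\rm [GW]}] K.R. Goodearl, R.B. Warfield. An introduction to noncommutative
noetherian rings. Second edition. Cambridge University Press, 2004.
\item[{\rm [KRW]}] A. Kandri-Rody, V. Weispfenning. Non-commutative Gr\"obner bases in
algebras of solvable type. J. Symbolic Comput. 9 (1990), 1--26.
\item[{\rm [Ka]}] M. Kapranov. Noncommutative geometry based on commutator expansions.
J. Reine Angew. Math. 505 (1998), 73--118.
\item[{\rm [Ko]}] S. Kolb. The AS-Cohen-Macaulay property for quantum flag manifolds of
minuscule weight. arXiv:0707.1389.
\item[{\rm [KK]}] J. Koll\'ar, S. Kov\'acs. Deformations of log canonical and $F$-pure
singularities. Algebr. Geom. 7 (2020), 758--780.
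\item[{\rm [KLen]}] G.R. Krause, T.H. Lenagan. Growth of algebras and Gelfand-Kirillov
dimension. Revised edition. American Mathematical Society, 2000.
\item[{\rm [LR]}] T.H. Lenagan, L. Rigal. Quantum graded algebras with a straightening
law and the AS-Cohen-Macaulay property for quantum determinantal rings and quantum
Grassmannians. J. Algebra 301 (2006), 670--702.
\item[{\rm [MSS]}] L. Ma, K. Schwede, K. Shimomoto. Local cohomology of Du Bois
singularities and applications to deformations in families. Compos. Math. 153 (2017),
2147--2170.
\item[{\rm [McCR]}] J.C. McConnell, J.C. Robson. Noncommutative Noetherian rings.
American Mathematical Society, 2001.
\item[{\rm [Mi]}] M. Miyazaki. On the discrete counterparts of Cohen-Macaulay algebras
with straightening laws. arXiv:math/0410253.
\item[{\rm [Ra]}] R. Ramkumar. Hodge theory and Gr\"obner degenerations.
arXiv:2610.34641.
\item[{\rm [RZ1]}] L. Rigal, P. Zadunaisky. Quantum analogues of Richardson varieties in
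the grassmannian and their toric degeneration. J. Algebra 372 (2012), 293--317.
\item[{\rm [RZ2]}] L. Rigal, P. Zadunaisky. Quantum toric degeneration of quantum flag
and Schubert varieties. arXiv:1902.07675.
\item[{\rm [Sa]}] M. Saito. Modules de Hodge polarisables. Publ. Res. Inst. Math. Sci.
24 (1988), 849--995.
\item[{\rm [SW]}] A.K. Singh, U. Walther. Local cohomology and pure morphisms. Illinois
J. Math. 51 (2007), 287--298.
\item[{\rm [VW]}] F. Van Oystaeyen, L. Willaert. Cohomology of schematic algebras.
J. Algebra 185 (1996), 74--84.
\item[{\rm [Vi]}] R.H. Villarreal. Cohen-Macaulay graphs. Manuscripta Math. 66 (1990),
277--293.
\end{description}

\end{document}
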